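# Matroids over skew partial fields satisfy no linear rank inequality beyond the polymatroid axioms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pendavingh and van Zwam found a matroid that is representable over a skew partial field but over no skew field. They conjectured that matroids representable over skew partial fields still satisfy Ingleton's inequality. We characterize the polymatroids induced by these matroids, and deduce that every integer point in the interior of the polymatroid cone occurs. Hence Ingleton's inequality fails, as does every homogeneous linear inequality not implied by the polymatroid axioms. The smallest counterexample to the conjecture has exactly 20 elements, and we give one that is not even almost entropic. We also show that doubly exponentially many matroids are representable over a single skew partial field, and that the conjecture is true over rings satisfying the rank condition.

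## 1. Introduction

All rings have $1\neq0$. A *skew partial field* is a pair $(R,G)$, where $R$ is a ring and $G$ is a group of units of $R$ containing $-1$. Following [PvZ], a matroid $M$ on $E$ is *representable over* $(R,G)$ if there is a left submodule $C\subseteq R^E$ such that

- the minimal nonempty supports of vectors of $C$ are the cocircuits of $M$, and
- every vector of $C$ with such a support is a left multiple of a vector of $C$ with entries in $G\cup\{0\}$.

Let $\mathcal S$ be the class of matroids representable over some skew partial field. It is minor-closed and does not contain the Vámos matroid [PvZ, §3].

### Previous results

Pendavingh and van Zwam [PvZ] proved that $\mathcal S$ contains all matroids that are multilinear over a skew field. They also proved that it contains a matroid representable over no skew field. Ben-Efraim [BE] then found a multilinear matroid that is not algebraic. He noted that the relation between $\mathcal S$ and the secret-sharing (entropic) matroids was unknown. Kühne, Pendavingh and Yashfe [KPY] found a matroid that is representable over a skew field but not multilinear over any field, refuting [PvZ, Conjecture 6.1].

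All these examples are multilinear over a skew field. They therefore satisfy Ingleton's inequality [Ing] and the further inequalities known for that class, such as the recent one of Bérczi et al. [B+]. Conjecture 6.2 of [PvZ] asserts that every matroid in $\mathcal S$ satisfies Ingleton's inequality. To our knowledge it has remained open.

### New results

A *polymatroid* on a finite set $N$ is a monotone submodular function $f:2^N\to\mathbb R$ with $f(\emptyset)=0$. We abbreviate $\{a,b\}$ to $ab$, and write
$$f(L|S)=f(L\cup S)-f(S),\qquad I(i;j|S)=f(i|S)-f(i|S\cup j),\qquad I(i;j)=I(i;j|\emptyset).$$
For sets $E_i$ put $E_S=\bigcup_{i\in S}E_i$, and for subspaces $W_i$ put $W_S=\sum_{i\in S}W_i$.

A matroid $M$ *induces* $f$ if $f(S)=\operatorname{rk}_M(E_S)$ for some subsets $E_i\subseteq E(M)$. We call $f$ *realizable* if a matroid in $\mathcal S$ induces it. Every integer polymatroid is induced by its *natural matroid* $M_f$ [Ox, §11.1]. The ground set of $M_f$ is a disjoint union of sets $E_i$ of size $f(i)$, and $J$ is independent if and only if $|J\cap E_L|\le f(L)$ for all $L\subseteq N$.

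For a field $k$, let $V$ be a $k$-vector space of countably infinite dimension, and put
$$\mathbb P_k=(\operatorname{End}_k(V),\operatorname{GL}(V)).$$

**Definition.** An *order model* of $f$ over $k$ is a family $(W_i)_{i\in N}$ of subspaces of a $k$-vector space, of any dimension, such that for all $i\in N$ and $S,T\subseteq N$:

> **(M)** If $W_i\cap W_S\subseteq W_T$, then $f(i|T)\le f(i|S)$, with equality if and only if $W_i\cap W_S=W_i\cap W_T$.

The dimensions of the subspaces play no role. Only the relative order of the numbers $f(i|S)$ matters.

**Theorem 1.** *For an integer polymatroid $f$ and a field $k$, the following are equivalent.*

1. *$f$ is induced by a matroid representable over some $(R,G)$ with $R$ a $k$-algebra.*
2. *$f$ has an order model over $k$.*
3. *$M_f$ is representable over $\mathbb P_k$.*

*Moreover, $f$ is realizable if and only if these conditions hold for some field $k$.*

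Call $f$ *strict* if $f(i|T)<f(i|S)$ whenever $S\subsetneq T$ and $i\notin S$. The strict polymatroids form the interior of the polymatroid cone.

**Theorem 2.** *If $f$ is a strict integer polymatroid, then $M_f$ is representable over $\mathbb P_k$ for every field $k$. Consequently, a homogeneous linear inequality that holds for all realizable polymatroids holds for all polymatroids.*

For four sets we obtain an explicit classification. Ingleton's inequality is $\operatorname{Ing}(f)\ge0$, where
$$\operatorname{Ing}(f)=f(ac)+f(ad)+f(bc)+f(bd)+f(cd)-f(c)-f(d)-f(ab)-f(acd)-f(bcd).$$
By *the symmetries* we mean the group generated by $a\leftrightarrow b$ and $c\leftrightarrow d$.

**Theorem 3.** *Let $f$ be an integer polymatroid on $\{a,b,c,d\}$. If $f$ satisfies Ingleton's inequality under every relabelling, then it is realizable. If $\operatorname{Ing}(f)<0$, then $f$ is realizable if and only if the following inequalities and their images under the symmetries (ten in all) hold:*
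$$
\begin{aligned}
&\text{(C1)}\quad I(a;b)+I(c;d|a)+I(c;d|b)>0,\\
&\text{(C2)}\quad I(a;b|c)+I(a;b|d)+I(c;d|ab)>0,\\
&\text{(C3)}\quad I(a;c|d)+I(c;d|b)>0,\\
&\text{(C4)}\quad I(a;c|d)+I(a;b|c)>0.
\end{aligned}
$$

Let $M_{20}$ be the matroid on four disjoint 5-element sets $E_a,E_b,E_c,E_d$ in which $J$ is independent if and only if
$$|J|\le10,\qquad |J\cap E_{cd}|\le7,\qquad |J\cap E_L|\le8\quad(L=ac,ad,bc,bd).$$

**Theorem 4.** *The matroid $M_{20}$ is representable over every $\mathbb P_k$ and violates Ingleton's inequality. It is not multilinear over any skew field, not algebraic, and not almost entropic. Every matroid in $\mathcal S$ with at most 19 elements, or of rank at most 9, satisfies Ingleton's inequality.*

**Theorem 5.** *A sparse paving matroid of rank $r$ whose circuit-hyperplanes pairwise share at most $r-3$ elements is representable over every $\mathbb P_k$. Consequently, the number $s_n$ of matroids on $\{1,\dots,n\}$ that are representable over every $\mathbb P_k$, violate Ingleton's inequality, and are not almost entropic satisfies*
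$$\log_2\log_2s_n\ge n-\tfrac52\log_2n-O(1).$$

For comparison, the number $m_n$ of all matroids satisfies $\log_2\log_2m_n=n-\frac32\log_2n+O(1)$ [BPP]. For $n\geq 12$, at most $2^{n^3/4}$ of them are representable over a field [Nel]. The Vámos matroid shows that $r-3$ cannot be replaced by $r-2$.

Finally, rings like $\operatorname{End}_k(V)$ cannot be avoided. A ring satisfies the *rank condition* if a surjection $R^p\to R^q$ of free left modules forces $p\ge q$. Commutative rings and Noetherian rings are examples.

**Proposition 6.** *If $R$ satisfies the rank condition, then every matroid representable over $(R,G)$ satisfies Ingleton's inequality.*

## 2. Matrices and subspaces

Let $M$ be a matroid of rank $r$ on $E$. Call an $r\times E$ matrix $A$ over $R$ a *matrix for $M$* if

- **(A1)** the column submatrix $A[B]$ is invertible for every basis $B$;
- **(A2)** if $J$ is independent and $e\in\operatorname{cl}(J)$, then the column $A_e$ is a right linear combination of the columns of $A[J]$.

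The next lemma is essentially contained in [PvZ, §3].

**Lemma 7.** *If $M$ is representable over $(R,G)$, then there is a matrix for $M$ over $R$. Conversely, if there is a matrix for $M$ over $R$, then $M$ is representable over $(R,R^*)$.*

*Proof.* Let $C$ represent $M$, and let $B$ be a basis. For $b\in B$, choose a vector of $C$ with $b$-entry $1$ whose support is the fundamental cocircuit of $b$. Let $A^B$ have these vectors as rows. For $c\in C$, the support of $c-c|_BA^B$ avoids $B$, so it contains no cocircuit. Hence $c=c|_BA^B$.

It follows that $A^{B'}=A^{B'}[B]\,A^B$ for all bases $B,B'$. So $A^{B'}[B]$ and $A^B[B']$ are mutually inverse, which gives (A1). All the matrices $A^B$ therefore have the same right linear relations among their columns. Choosing $B\supseteq J$ gives (A2).

Conversely, let $A$ be a matrix for $M$. Let $C$ be its left row span, and put $A^B=A[B]^{-1}A$. Let $b\in B$ and $e\notin B$. If $B-b+e$ is not a basis, then the $(b,e)$ entry of $A^B$ is $0$ by (A2). If it is a basis, this entry is a unit, because $A^B[B-b+e]$ is invertible. So row $b$ of $A^B$ has the fundamental cocircuit of $b$ as its support, and its nonzero entries are units.

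Every $c\in C$ equals $c|_BA^B$. Thus the support of a nonzero $c$ meets every basis, and so contains a cocircuit. If the support is a cocircuit, choose $B$ meeting it in one element. Then $c$ is a multiple of a row of $A^B$. ∎

A *subspace representation* of $M$ over $k$ is a family $(P_e)_{e\in E}$ of subspaces of a $k$-vector space such that

- **(R1)** if $J$ is independent, then the $P_e$ with $e\in J$ are nonzero and their sum is direct;
- **(R2)** $P_e\subseteq P_{C-e}$ for every circuit $C$ and every $e\in C$.

In such a family, $P_e\subseteq P_X$ if and only if $e\in\operatorname{cl}(X)$. Also $P_J\cap P_X=0$ whenever $J$ is independent in $M/X$.

**Lemma 8.** *If there is a matrix for $M$ over a $k$-algebra, then $M$ has a subspace representation over $k$. If $M$ has a subspace representation over $k$ of at most countable dimension, then $M$ is representable over $\mathbb P_k$.*

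*Proof.* For the first claim, take $P_e=A_eR\subseteq R^r$.

For the second, tensor with $V$, so that $P_e\cong V$ for every nonloop $e$. Using a basis of $M$, identify $P_E$ with $V^r$. For a nonloop $e$, let $A_e:V\to V^r$ be an isomorphism onto $P_e$. For a loop, let $A_e=0$. Each $A_e$ is a column of length $r$ over $\operatorname{End}_k(V)$.

For independent $J$, the map $A[J]:V^J\to P_J$ is bijective. This gives (A1). If $e\in\operatorname{cl}(J)$, then $A_e$ factors through this bijection, which gives (A2). Now apply Lemma 7. ∎

## 3. Proof of Theorem 1

The implication (3)⇒(1) is immediate. For the last sentence of the theorem, note that (A1) and (A2) survive passing to the quotient of $R$ by a maximal two-sided ideal. This quotient is a simple ring, so its centre is a field. By Lemma 7, every realizable $f$ therefore satisfies (1) for some $k$.

### 3.1. The implication (1)⇒(2)

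Let $M$ induce $f$ through sets $E_i$. Take a subspace representation $(P_e)$ of $M$ over $k$, and put $W_i=P_{E_i}$. Suppose $W_i\cap W_S\subseteq W_T$.

Let $J\subseteq E_i$ be maximal subject to being independent in $M/E_S$. Then $|J|=f(i|S)$ and
$$W_i=P_J\oplus(W_i\cap W_S).$$
Hence $W_i\subseteq P_J+W_T$. So $E_i\subseteq\operatorname{cl}(J\cup E_T)$, and $f(i|T)\le|J|=f(i|S)$.

If equality holds, then $J$ is independent in $M/E_T$, and $W_i=P_J\oplus(W_i\cap W_T)$. The two nested complements of $P_J$ must then coincide. Conversely, if they coincide, the inequality applies in both directions. This proves (M).

### 3.2. Properties of order models

Taking $T=\{i\}$ and $T=S\cup j$ in (M) gives, respectively,
$$f(i|S)=0\iff W_i\subseteq W_S,\tag{1}$$
$$I(i;j|S)=0\iff W_i\cap W_{S\cup j}\subseteq W_S.\tag{2}$$
The next lemma extends (M) from one index to several.

**Lemma 9.** *Let $(W_i)$ be an order model of $f$. Let $L,S,T\subseteq N$, and let $c_i\in k\setminus\{0\}$ for $i\in L$. Suppose that*
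$$\sum_{i\in L}z_i\in W_S\ \Longrightarrow\ \sum_{i\in L}c_iz_i\in W_T\qquad\text{for all }z\in\prod_{i\in L}W_i.$$
*Then $f(L|T)\le f(L|S)$. If equality holds, then the reverse implication holds too.*

*Proof.* Write $L=\{1,\dots,m\}$, $S_j=S\cup\{1,\dots,j-1\}$ and $T_j=T\cup\{1,\dots,j-1\}$.

A vector $z_j\in W_j\cap W_{S_j}$ extends to a tuple $(z_1,\dots,z_j,0,\dots,0)$ with sum in $W_S$. The hypothesis then gives $z_j\in W_{T_j}$. By (M), $f(j|T_j)\le f(j|S_j)$. Summing over $j$ proves the inequality.

If equality holds, then (M) gives $W_j\cap W_{S_j}=W_j\cap W_{T_j}$ for all $j$. Suppose $\sum c_iz_i\in W_T$ and $z\ne0$. We show $\sum z_i\in W_S$ by induction on the largest $j$ with $z_j\ne0$. We have $z_j\in W_j\cap W_{T_j}=W_j\cap W_{S_j}$. So there is a tuple $z'$ supported on $\{1,\dots,j\}$ with $z'_j=z_j$ and $\sum z'_i\in W_S$. By hypothesis $\sum c_iz_i'\in W_T$. Apply induction to $z-z'$. ∎

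### 3.3. Setting up (2)⇒(3)

Let $(U_i)$ be an order model of $f$ in a space $U$. Condition (M) depends only on which of the inclusions $U_i\cap U_S\subseteq U_T$ hold.

We may assume that $U$ has at most countable dimension. To see this, let $Y_0$ be a finite-dimensional subspace containing a witness for each of these inclusions that fails. Recursively choose finite-dimensional $Y_{t+1}\supseteq Y_t$ such that $Y_t\cap U_S\subseteq\sum_{j\in S}(Y_{t+1}\cap U_j)$ for all $S$. Then $Y=\bigcup_tY_t$ satisfies $\sum_{j\in S}(Y\cap U_j)=Y\cap U_S$. So the subspaces $Y\cap U_i$ satisfy exactly the same inclusions.

Now let $W=\bigoplus_{t\in\mathbb N}U$ and $W_i=\bigoplus_{t\in\mathbb N}U_i$. This is again an order model of at most countable dimension. We call the summands *coordinates*. A finite-dimensional subspace of $W$ vanishes in all but finitely many coordinates.

Let $E=\bigsqcup_iE_i$ be the ground set of $M_f$, and let $\pi:E\to N$ send $E_i$ to $i$. For $S\subseteq N$, call $J\subseteq E$

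- *$S$-free* if $|J\cap E_L|\le f(L|S)$ for all $L\subseteq N$;
- *$S$-tight* if it is $S$-free and $|J|=f(\pi J|S)$.

The $\emptyset$-free sets are the independent sets of $M_f$. By (1),
$$\text{if $J$ is $S$-free and $e\in J$, then }W_{\pi e}\not\subseteq W_S.\tag{3}$$

**Lemma 10.** *Let $J$ be $S$-free, and let $J_0\subseteq J$ be $S$-tight. Then $J\setminus J_0$ is $(S\cup\pi J_0)$-free. If $J$ is $S$-tight, then $J\setminus J_0$ is $(S\cup\pi J_0)$-tight.*

*Proof.* Put $L_0=\pi J_0$. For every $L$,
$$|(J\setminus J_0)\cap E_L|\le|J\cap E_{L\cup L_0}|-|J_0|\le f(L\cup L_0|S)-f(L_0|S)=f(L|S\cup L_0).$$
If $J$ is $S$-tight and $L=\pi(J\setminus J_0)$, then equality holds throughout. ∎

Call a family of finite-dimensional subspaces $P_e\subseteq W_{\pi e}$ ($e\in E$) *admissible* if, for every $S$, every $S$-free $J$, and all $p_e\in P_e$,
$$\sum_{e\in J}p_e\in W_S\quad\Longrightarrow\quad p_e=0\text{ for all }e\in J.$$

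There is an admissible family of one-dimensional spaces. For each $e$, choose $x_e\in W_{\pi e}$ lying outside every $W_S$ that does not contain $W_{\pi e}$. To do so, put a witness for each such $S$ in its own coordinate. Use disjoint sets of coordinates for different $e$. If $\sum_{e\in J}c_ex_e\in W_S$, then each $c_ex_e$ lies in $W_S$. If $J$ is $S$-free, (3) then gives $c_e=0$. So the spaces $P_e=kx_e$ form an admissible family.

### 3.4. The extension step

We enlarge an admissible family one requirement at a time. The restriction to minimal tight sets is in the spirit of Hrushovski's amalgamation constructions.

**Lemma 11.** *Let $(P_e)$ be admissible, let $J$ be a minimal nonempty $S$-tight set, and let $w\in W_{\pi J}$. Then there is an admissible family with $P'_e\supseteq P_e$ for all $e$ and $w\in W_S+P'_J$.*

*Proof.* We may assume $w\notin W_S+P_J$. Put $L=\pi J$, and write $w=\sum_{e\in J}x^0_e$ with $x_e^0\in W_{\pi e}$.

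**Choice of the new vectors.** Let
$$K=\Big\{z\in\prod_{e\in J}U_{\pi e}:\sum_ez_e\in U_S\Big\}.$$
For $z\in K$ and $T\subseteq N$, the set $\Gamma(T,z)=\{c\in k^J:\sum c_ez_e\in U_T\}$ is a subspace of the finite-dimensional space $k^J$. Hence there are $z^1,\dots,z^m\in K$ such that
$$\bigcap_{j=1}^m\Gamma(T,z^j)=\bigcap_{z\in K}\Gamma(T,z)\qquad\text{for every }T\subseteq N.$$

Choose distinct coordinates $t_1,\dots,t_m$ in which all the $P_e$ and all the $x^0_e$ vanish. For $e\in J$, obtain $x_e$ from $x_e^0$ by inserting $z^j_e$ in coordinate $t_j$, for each $j$. Then
$$\sum_{e\in J}x_e\in w+W_S.\tag{4}$$
Put $P'_e=P_e+kx_e$ for $e\in J$, and $P'_e=P_e$ otherwise. It remains to prove that $(P'_e)$ is admissible.

Let $J'$ be $T$-free, and suppose that
$$\sum_{e\in J'}p_e+\sum_{e\in J}c_ex_e\in W_T,\tag{5}$$
where $p_e\in P_e$ and $c\in k^J$ is supported on $J\cap J'$. It suffices to show $c=0$, since then all $p_e=0$ by admissibility of $(P_e)$. So suppose $c\neq0$.

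Reading (5) in coordinate $t_j$ gives $c\in\Gamma(T,z^j)$. Hence $c\in\Gamma(T,z)$ for all $z\in K$. Applying this in each coordinate, we obtain
$$\sum_{e\in J}z_e\in W_S\ \Longrightarrow\ \sum_{e\in J}c_ez_e\in W_T\qquad\text{for all }z\in\prod_{e\in J}W_{\pi e}.\tag{6}$$

**Step 1: $c$ is constant on each $J\cap E_i$.** Suppose $c_e\ne c_{e'}$ with $e,e'\in J\cap E_i$. Apply (6) with $z_e=-z_{e'}$ an arbitrary vector of $W_i$, and all other entries zero. This gives $W_i\subseteq W_T$. But one of $e,e'$ lies in $J'$, contradicting (3).

Write $c_i$ for the common value on $J\cap E_i$. Put
$$L_0=\{i\in L:c_i=0\},\quad L_1=L\setminus L_0,\quad J_0=J\cap E_{L_0},\quad J_1=J\cap E_{L_1}.$$
Then $\emptyset\ne J_1\subseteq J'$.

**Step 2: $J\subseteq J'$, and $J$ is $T$-tight.** Suppose $z\in\prod_{i\in L_1}W_i$ has sum in $W_{S\cup L_0}$. Extend it by entries indexed by $L_0$ so that the sum lies in $W_S$. Place each $z_i$ at one element of $J\cap E_i$. Then (6) gives $\sum_{i\in L_1}c_iz_i\in W_T$. So Lemma 9 applies to $L_1$, $S\cup L_0$ and $T$, and gives the middle inequality in
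$$|J_1|\le f(L_1|T)\le f(L_1|S\cup L_0)=f(L|S)-f(L_0|S)\le|J|-|J_0|=|J_1|.$$
The first inequality holds because $J'$ is $T$-free, and the last because $J$ is $S$-tight.

Thus equality holds throughout. In particular $J_0$ is $S$-tight. Since $J_0\ne J$, minimality gives $J_0=\emptyset$. Hence $J=J_1\subseteq J'$, and $J$ is $T$-tight. The equality case of Lemma 9 also gives
$$\sum_{i\in L}c_iz_i\in W_T\ \Longrightarrow\ \sum_{i\in L}z_i\in W_S\qquad\text{for all }z\in\prod_{i\in L}W_i.\tag{7}$$

**Step 3: the contradiction.** By Lemma 10, $J'\setminus J$ is $(T\cup L)$-free. By (5), $\sum_{e\in J'\setminus J}p_e\in W_{T\cup L}$. Admissibility of $(P_e)$ gives $p_e=0$ for $e\in J'\setminus J$. So (5) becomes
$$\sum_{e\in J}c_e\,(x_e+c_e^{-1}p_e)\in W_T.$$
Grouping terms by $\pi e$ and using (7), we get $\sum_{e\in J}(x_e+c_e^{-1}p_e)\in W_S$. By (4), $w\in W_S+P_J$, a contradiction. ∎

### 3.5. Completing (2)⇒(3)

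Consider the triples $(S,J,w)$ in which $J$ is a minimal nonempty $S$-tight set and $w$ belongs to a fixed basis of $W_{\pi J}$. There are at most countably many. Start with the admissible family of one-dimensional spaces, and apply Lemma 11 to these triples in turn. Let $P_e$ now denote the union of the resulting increasing sequence of subspaces for $e$. A linear relation involves only finitely many vectors, so (R1) holds for $M_f$.

We claim that
$$W_{\pi J}\subseteq W_S+P_J\qquad\text{for every $S$ and every $S$-tight }J.\tag{8}$$
This is trivial for $J=\emptyset$, and holds by construction for minimal nonempty $J$. Otherwise choose a nonempty $S$-tight $J_0\subsetneq J$. By Lemma 10 and induction on $|J|$,
$$W_{\pi J}\subseteq W_{S\cup\pi J_0}+P_{J\setminus J_0}\subseteq W_S+P_J.$$

Now let $C$ be a circuit of $M_f$, let $e\in C$, and put $J=C-e$. Some $L$ satisfies $|C\cap E_L|>f(L)$, and minimality of $C$ gives $C\subseteq E_L$. Therefore
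$$|J|\le f(\pi J)\le f(\pi C)\le f(L)\le|J|.$$
So $J$ is $\emptyset$-tight and $f(\pi e|\pi J)=0$. By (1) and (8),
$$P_e\subseteq W_{\pi e}\subseteq W_{\pi J}\subseteq P_J.$$
This is (R2). Lemma 8 completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Take a $k$-vector space with a basis $(\varepsilon_X)$ indexed by the subsets $X\subseteq N$ of size 1 or 2. Let $W_i$ be spanned by the $\varepsilon_X$ with $i\in X$. Then
$$W_i\cap W_S=\begin{cases}W_i&\text{if }i\in S,\\ \operatorname{span}\{\varepsilon_{ij}:j\in S\}\subsetneq W_i&\text{if }i\notin S.\end{cases}$$

Let $f$ be strict, and suppose $W_i\cap W_S\subseteq W_T$.

- If $i\in T$, then $f(i|T)=0\le f(i|S)$. Each of the two equalities in (M) is equivalent to $i\in S$.
- If $i\notin T$, then $S\subseteq T$, so $f(i|T)\le f(i|S)$. Each of the two equalities in (M) is equivalent to $S=T$.

So this one arrangement is an order model of every strict polymatroid on $N$, and Theorem 1 applies.

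For the second claim, note that $s(S)=2^{|N|}-2^{|N|-|S|}$ is a strict integer polymatroid. For every integer polymatroid $f$ and every integer $m\geq1$, the polymatroid $mf+s$ is strict, hence realizable. Since $(mf+s)/m\to f$, a homogeneous linear inequality valid for realizable polymatroids holds for $f$. The polymatroid cone is rational and polyhedral, so the inequality holds on the whole cone. ∎

## 5. Four sets

In this section $N=\{a,b,c,d\}$. We use identities from the work of Matúš and Studený [MS] on four random variables; see also [MC]. First, direct expansion shows that $\operatorname{Ing}(f)$ equals each of
$$I(a;b)+I(c;d|a)+I(c;d|b)-I(c;d),\tag{9}$$
$$I(a;b|c)+I(a;b|d)+I(c;d|ab)-I(a;b|cd),\tag{10}$$
$$I(a;c|d)+I(c;d|b)+f(a|c)-f(a|b),\tag{11}$$
$$I(a;c|d)+I(a;b|c)+f(c|ab)-f(c|bd).\tag{12}$$

Second, let $v$ be the Vámos polymatroid. It has value 2 on singletons, 3 on pairs other than $ab$, and 4 on $ab$ and on all sets of size at least 3. Put $u^m_X(S)=\min(m,|S\cap X|)$. Then
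$$
\begin{aligned}
f={}&-\operatorname{Ing}(f)\,v+I(a;b)\,u^1_{abcd}+I(c;d|a)\,u^1_{bcd}+I(c;d|b)\,u^1_{acd}\\
&+I(c;d|ab)\,u^3_{abcd}+I(a;b|c)\,u^2_{abc}+I(a;b|d)\,u^2_{abd}\\
&+I(a;c|d)\,u^1_{ac}+I(a;d|c)\,u^1_{ad}+I(b;c|d)\,u^1_{bc}+I(b;d|c)\,u^1_{bd}\\
&+\sum_{i\in N}f(i|N-i)\,u^1_i .
\end{aligned}\tag{13}
$$
To verify (13), evaluate the fifteen coefficient functionals on the fifteen displayed functions. Each functional is $1$ on its own function and $0$ on the others. The space of set functions vanishing on $\emptyset$ has dimension fifteen, so (13) follows.

### Proof of Theorem 3

Suppose $f$ satisfies all the Ingleton inequalities. By [HRSV], the cone of such polymatroids is generated by finitely many functions $S\mapsto\dim W_S$ of finite-dimensional real subspace arrangements. Taking direct sums, some positive multiple of $f$ is such a function. That arrangement is an order model of $f$, so $f$ is realizable.

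From now on let $\lambda=-\operatorname{Ing}(f)>0$.

**Necessity.** Let $(W_i)$ be an order model of $f$. If one of (C1)–(C4) fails, then all its terms vanish. Using (2), we derive $\operatorname{Ing}(f)\ge0$ in each case. The symmetric images are handled identically.

*If (C1) fails,* then $W_c\cap W_d\subseteq W_a\cap W_b=0$. So $I(c;d)=0$, and (9) vanishes.

*If (C2) fails,* let $x\in W_a\cap W_{bcd}$. Write $x=y+z+u$ with $y\in W_b$, $z\in W_c$, $u\in W_d$. Then $z\in W_c\cap W_{abd}\subseteq W_{ab}$, say $z=x'+y'$ with $x'\in W_a$ and $y'\in W_b$. Now
$$x'\in W_a\cap W_{bc}\subseteq W_c,\qquad x-x'\in W_a\cap W_{bd}\subseteq W_d.$$
So $x\in W_{cd}$. Hence $I(a;b|cd)=0$, and (10) vanishes.

*If (C3) fails,* then $W_a\cap W_c\subseteq W_c\cap W_d\subseteq W_b$. By (M), $f(a|b)\le f(a|c)$, so (11) is nonnegative.

*If (C4) fails,* let $z\in W_c\cap W_{ab}$. Write $z=x+y$ with $x\in W_a$ and $y\in W_b$. Then $x\in W_a\cap W_{bc}=W_a\cap W_c\subseteq W_d$, so $z\in W_{bd}$. By (M), $f(c|bd)\le f(c|ab)$, so (12) is nonnegative.

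**Sufficiency.** Let $k$ be any field. By (13), $g=f-\lambda v$ is a nonnegative integer combination of the displayed functions $u^m_X$. Each of these is the rank function of a regular matroid. Take the corresponding direct sum of representations over $k$. This gives subspaces with $\dim W_S=g(S)$.

Each condition guarantees that one of the summands in its row below is present. Each such summand gives the stated conclusion for the direct sum.

| Condition | Summands | Conclusion |
|---|---|---|
| (C1) | $u^1_{abcd},\ u^1_{bcd},\ u^1_{acd}$ | $W_c\cap W_d\ne0$ |
| (C2) | $u^2_{abc},\ u^2_{abd},\ u^3_{abcd}$ | $W_a\cap W_{bcd}\not\subseteq W_{cd}$ |
| (C3) | $u^1_{ac},\ u^1_{acd}$ | $W_a\cap W_c\not\subseteq W_b$ |
| (C4) | $u^1_{ac},\ u^2_{abc}$ | $W_a\cap W_{bcd}\not\subseteq W_{bd}$ and $W_c\cap W_{ab}\not\subseteq W_{bd}$ |

The symmetric images of these conclusions hold as well. We claim that
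$$v(i|S)<v(i|T)\quad\Longrightarrow\quad W_i\cap W_S\not\subseteq W_T.\tag{14}$$
By symmetry we may take $i\in\{a,c\}$. There are four cases.

- $i=a$ and $v(a|T)=2$. Then $T\subseteq\{b\}$, and $S$ contains $a$, $c$ or $d$. Use row (C3).
- $i=a$ and $v(a|T)=1$. Then $T$ is contained in $bc$, $bd$ or $cd$, and $S$ contains $a$ or $bcd$. Use rows (C2) and (C4).
- $i=c$ and $v(c|T)=2$. Then $T=\emptyset$ and $S\ne\emptyset$. Use rows (C1) and (C3).
- $i=c$ and $v(c|T)=1$. Then $T$ is contained in $ad$ or $bd$, and $S$ contains $c$ or $ab$. Use row (C4).

Now suppose $W_i\cap W_S\subseteq W_T$. Since $g(i|S)=\dim W_i-\dim(W_i\cap W_S)$, we have $g(i|T)\le g(i|S)$, with equality exactly when the two intersections agree. By (14), $v(i|T)\le v(i|S)$, and equality holds when the intersections agree. So $(W_i)$ is an order model of $f=g+\lambda v$. By Theorem 1, $M_f$ is representable over $\mathbb P_k$. ∎

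### Proof of Theorem 4

Let
$$f=v+u^1_{acd}+u^1_{bcd}+u^2_{abc}+u^2_{abd}.$$
Its values are 5 on singletons, 7 on $cd$, 8 on $ac,ad,bc,bd$, and 10 on all other nonempty sets. So $M_f=M_{20}$, and $\operatorname{Ing}(f)=39-40=-1$. Also
$$I(c;d|a)=I(c;d|b)=I(a;b|c)=I(a;b|d)=1,$$
so all ten conditions hold. By the proof of Theorem 3, $M_{20}$ is representable over every $\mathbb P_k$.

Multilinear matroids over a skew field are representable over a matrix ring over that skew field [PvZ, §4]. So they satisfy Ingleton's inequality, for instance by Proposition 6, and $M_{20}$ is not one of them.

A polymatroid is *almost entropic* if it is a limit of joint entropy functions of finite-valued random variables. This property passes from a matroid to the polymatroids it induces. Matúš's inequalities [Ma1] imply that an almost entropic polymatroid with $I(a;c|d)=I(a;d|c)=0$ has $\operatorname{Ing}\ge0$; see [KR] for this formulation. Both quantities vanish for $f$, so $M_{20}$ is not almost entropic. Algebraic matroids are almost entropic [Ma2], so $M_{20}$ is not algebraic.

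**The lower bounds.** Let $M\in\mathcal S$ induce, through sets $E_a,E_b,E_c,E_d$, a polymatroid $f$ with $\operatorname{Ing}(f)<0$. We first reduce to disjoint sets.

Suppose $e$ lies in two of the sets, and contract it. If $e$ is a loop, $f$ does not change. Otherwise $f$ is replaced by $f-h$, where $h(S)=1$ if $e\in\operatorname{cl}(E_S)$ and $h(S)=0$ if not. If $h(c)=h(d)=1$, then all five added terms of $\operatorname{Ing}(h)$ equal 1. If not, then at most four subtracted terms equal 1, while at least four added terms do. In both cases $\operatorname{Ing}(h)\ge0$, so the violation persists. As $\mathcal S$ is minor-closed, we may assume the four sets are disjoint.

Let $s$ be the number of positive terms among $I(c;d|a)$ and $I(c;d|b)$. Let $t$ be the number among $I(a;b|c)$ and $I(a;b|d)$. By (C3) and (C4), $I(a;c|d)>0$ unless both $I(c;d|b)$ and $I(a;b|c)$ are positive. By symmetry, at least $4-st$ of the four coefficients in the third line of (13) are positive. By (C1), $s=0$ forces $I(a;b)>0$. By (C2), $t=0$ forces $I(c;d|ab)>0$.

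All coefficients in (13) are nonnegative integers. Writing $[\,\cdot\,]$ for an indicator, we obtain
$$|E(M)|\ge\sum_if(i)\ge8+3s+3t+2(4-st)+4[s=0]+4[t=0],$$
$$\operatorname{rk}(M)\ge f(N)\ge4+s+2t+(4-st)+[s=0]+3[t=0].$$
For $s,t\in\{0,1,2\}$, the right-hand sides are at least 20 and 10, respectively. ∎

## 6. Proof of Theorem 5

Let $\mathcal H$ be the set of circuit-hyperplanes of the sparse paving matroid $M$. Every other hyperplane is an independent set of size $r-1$, and every other circuit has size $r+1$.

A *state* consists of nonzero finite-dimensional $k$-spaces $V_e$ ($e\in E$) and a subspace $K\subseteq\bigoplus_eV_e$ with the following property:

> No vector of $K$ has exactly one element of its support outside a hyperplane of $M$.

For example, $V_e=k$ and $K=0$ form a state. A state is *extended* by enlarging the $V_e$ and $K$. A *task* is a triple $(C,e,y)$, where $C$ is a circuit, $e\in C$ and $y\in V_e$. It is *solved* if some vector of $K$ supported in $C$ has $e$-component $y$.

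**Claim.** *Every task is solved in some state extending the given one.*

*Proof.* For each $j\in C-e$, adjoin a new basis vector $x_j$ to $V_j$. Adjoin $\rho=y+\sum_{j\in C-e}x_j$ to $K$. If the result is a state, we are done.

Otherwise, after scaling, there are a vector $\kappa$ in the old $K$, a hyperplane $F$ and an element $g$ with
$$\operatorname{supp}(\rho+\kappa)\setminus F=\{g\}.$$
This support contains $C-e$, because the $x_j$ are new. If $g\notin C-e$, then $C-e\subseteq F$ and hence $C\subseteq F$. This gives $\operatorname{supp}(\kappa)\setminus F=\{g\}$, which is impossible. So $g\in C-e$. A circuit cannot have exactly one element outside a flat, so $C\setminus F=\{e,g\}$. It follows that
$$\kappa_e=-y,\qquad\operatorname{supp}(\kappa)\subseteq F\cup\{e,g\}.$$
Discard the attempted extension, and distinguish two cases.

*Case 1: $F\notin\mathcal H$.* Then $F+g$ is a basis containing $C-e$. For each $h\in F\setminus C$, the hyperplane $\operatorname{cl}(F+g-h)$ contains every element of $F\cup\{e,g\}$ except $h$. Hence $\kappa_h=0$. So $-\kappa$ already solves the task.

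*Case 2: $F\in\mathcal H$.* If $C\in\mathcal H$, then $|C\cap F|=r-2$, contrary to the hypothesis. So this case does not occur for $C\in\mathcal H$, and the claim is proved for those circuits.

For any other $C$ we have $|C|=r+1$, so $F\setminus C$ consists of a single element $h$. By what was just proved, we can extend the state so that some $\sigma$ solves $(F,h,\kappa_h)$. Then $\sigma-\kappa$ solves $(C,e,y)$. ∎

Now proceed in countably many rounds. In each round, solve the finitely many tasks in which $y$ ranges over a basis of the space $V_e$ present at the start of the round. Take unions. By linearity, every task is then solved.

Let $P_e$ be the image of $V_e$ in $(\bigoplus_jV_j)/K$. Since all tasks are solved, (R2) holds. A nonempty independent set has exactly one element outside some hyperplane. So no nonzero vector of $K$ has independent support, and (R1) holds. By Lemma 8, $M$ is representable over $\mathbb P_k$.

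**Counting.** We use the construction of Graham and Sloane [GS]. Let $n\ge6$ and $r=\lfloor n/2\rfloor$. Choose a prime $p$ with $n\le p\le2n$, and regard the ground set as a subset of $\mathbb F_p$. Classify the $r$-subsets $X$ by the pair
$$\Big(\sum_{x\in X}x,\ \sum_{x\in X}x^2\Big).$$
These two sums determine a set of size 1, and they determine a set of size 2. So two distinct sets in one class share at most $r-3$ elements.

Some class has at least $\binom nr/(4n^2)$ members. Each of its subfamilies is the set of circuit-hyperplanes of a sparse paving matroid. This gives at least $2^{\binom nr/(4n^2)}$ matroids that are representable over every $\mathbb P_k$.

Apply this with $n-20$ in place of $n$, and take direct sums with $M_{20}$. Block diagonal matrices represent these sums. By Theorem 4, they violate Ingleton's inequality and are not almost entropic. Since $\binom n{\lfloor n/2\rfloor}=\Theta(2^n/\sqrt n)$, the bound on $s_n$ follows. ∎

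## 7. Proof of Proposition 6

Let $A$ be a matrix for $M$ over $R$, and let $E_a,E_b,E_c,E_d$ induce $f$. For a left $R$-module $Q$, put $W_S=\sum_{e\in E_S}A_eQ\subseteq Q^r$.

For $S\subseteq T$, extend a basis $B_S$ of $E_S$ to a basis $B_T$ of $E_T$, and then to a basis $B$ of $M$. Let $\Phi_{T|S}$ consist of the $f(T|S)$ rows of $A[B]^{-1}$ indexed by $B_T\setminus B_S$. This matrix does not depend on $Q$. For $x\in W_T$, we have $\Phi_{T|S}\,x=0$ if and only if $x\in W_S$.

Choose maximal subsets $J_0,J_1,J_2$ of $E_c$ that are independent in $M$, $M/E_{ad}$ and $M/E_{bd}$, respectively. Choose a maximal subset $J_3$ of $E_a$ that is independent in $M/E_b$. For unknowns $t_j\in Q^{J_j}$, put $x_j=A[J_j]\,t_j$, and consider the system
$$\Phi_{cd|d}\,x_0=0,\qquad\Phi_{ac|a}(x_0+x_1)=0,\qquad\Phi_{bc|b}(x_0+x_2)=0,\qquad\Phi_{a|\emptyset}(x_0+x_3)=0.$$
It has $p$ equations and $q$ unknowns, where
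$$p=f(c|d)+f(c|a)+f(c|b)+f(a),\qquad q=f(c)+f(c|ad)+f(c|bd)+f(a|b).$$
By (9), $p-q=\operatorname{Ing}(f)$.

The system has only the zero solution, whatever $Q$ is. Indeed, the first three equations say that $x_0\in W_d$, $x_0+x_1\in W_a$ and $x_0+x_2\in W_b$. So $x_1\in W_{ad}$ and $x_2\in W_{bd}$, which forces $t_1=t_2=0$. Hence $x_0\in W_a\cap W_b$. The last equation now gives $x_3=-x_0\in W_b$. So $t_3=0$, and then $t_0=0$.

Let $Q$ be the module with $q$ generators and these $p$ equations as defining relations. Its generators solve the system, so $Q=0$. Thus the relations define a surjection $R^p\to R^q$. The rank condition gives $p\ge q$, that is, $\operatorname{Ing}(f)\ge0$. ∎
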